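\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\wreach}{wreach}

\title{A Short Proof of the Polynomial Bounds on\\ Weak Coloring Numbers of Intersection Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak coloring numbers measure how many earlier vertices of an ordered graph can be reached from one vertex in $k$ steps. Dvo\v{r}\'ak, Pek\'arek, Ueckerdt, and Yuditsky proved that they are polynomial in $k$ for thin intersection graphs of homothets of a centrally symmetric convex body, and of ball-like objects, when the objects are ordered by size.

We give a short, self-contained proof of their theorem. We grow a ball around the starting object and record, at each step, how many objects larger than the target it meets. This record is a non-decreasing sequence of small integers, and it nearly determines the size of the target. The argument also removes the factor $\log k$ from the bounds and lowers their exponents.
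\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Let $\prec$ be a linear ordering of the vertices of a graph $G$. A vertex $u$ is \emph{weakly $k$-reachable} from a vertex $v$ if $u$ is the $\prec$-minimum vertex of some path of length at most $k$ from $v$ to $u$. We write $\wreach_{G,\prec,k}(v)$ for the set of all such $u$, and put
\[
\wcol_{\prec,k}(G)=\max_{v\in V(G)}|\wreach_{G,\prec,k}(v)|,
\qquad
\wcol_k(G)=\min_{\prec}\wcol_{\prec,k}(G).
\]
The \emph{strong} coloring numbers are defined in the same way, using only paths whose internal vertices all come after $v$.

These parameters are due to Kierstead and Yang~\cite{KY}, and Zhu~\cite{Zhu} characterized the classes of bounded expansion in terms of them. Their growth in $k$ has been studied for many classes. For instance, $\wcol_k(G)$ is $O(k^3)$ for planar graphs~\cite{HOQRS} and at most $\binom{k+w}{w}$ for graphs of treewidth at most $w$~\cite{GKRSS}. Here we consider classes defined geometrically.

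\section{Our results}

An \emph{object} is a compact convex subset of $\mathbb{R}^d$ with non-empty interior. The \emph{intersection graph} of a finite set $S$ of objects has vertex set $S$, and two objects are adjacent when they meet. The set $S$ is \emph{$t$-thin} if no point lies in the interiors of more than $t$ of its objects. An ordering of $S$ is \emph{sizewise} if it lists the objects by non-increasing diameter. We consider three cases:
\begin{itemize}
\item[(a)] all objects of $S$ are scaled translates of one centrally symmetric object;
\item[(b)] all objects of $S$ are \emph{$b$-ball-like} for a real $b\ge1$, meaning that each has at least $1/b$ times the volume of a Euclidean ball of the same diameter;
\item[(c)] all objects of $S$ are Euclidean balls.
\end{itemize}
A volume argument of Dvo\v{r}\'ak, McCarty, and Norin~\cite{DMN} gives polynomial strong coloring numbers in these cases. For weak coloring numbers, the main theorem of Dvo\v{r}\'ak, Pek\'arek, Ueckerdt, and Yuditsky is the following.

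\begin{theorem}[{\cite[Theorem 3]{DPUY}}]\label{thm-old}
Let $d,t,k$ be positive integers, let $G$ be the intersection graph of a $t$-thin finite set $S$ of objects in $\mathbb{R}^d$, and let $\prec$ be a sizewise ordering of $S$. Put $\Lambda=\max(1,\lceil\log_2k\rceil)$. Then $\wcol_{\prec,k}(G)$ is at most
\begin{itemize}
\item[(a)] $t\Lambda(4k-1)^d\binom{k+t5^d+2}{t5^d+2}$ in case (a);
\item[(b)] $tb\Lambda(4k)^d\binom{k+tb6^d+2}{tb6^d+2}$ in case (b);
\item[(c)] $t\Lambda(4k-1)^d\binom{k+2t+2}{2t+2}$ in case (c), provided that $k\ge k_0$, where $k_0$ depends only on $d$.
\end{itemize}
\end{theorem}

For real $y\ge0$, we read $\binom{k+y}{y}$ as $\prod_{j=1}^k(1+y/j)$. Rounding $tb6^d$ to an integer would work equally well. We prove the following stronger bounds.

\begin{theorem}\label{thm-new}
With $d,t,k,S,G$ and $\prec$ as above, $\wcol_{\prec,k}(G)$ is at most
\begin{itemize}
\item[(a)] $t(4k-1)^d\binom{k+t4^d}{t4^d+1}$ in case (a);
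\item[(b)] $tb(4k)^d\binom{k+\lfloor tb4^d\rfloor}{\lfloor tb4^d\rfloor+1}$ in case (b);
\item[(c)] $t\lceil2\log_2(9dt)\rceil(4k-1)^d\binom{k+2t}{2t+1}$ in case (c), for every $k\ge1$.
\end{itemize}
\end{theorem}

The relation to earlier work is as follows.
\begin{itemize}
\item The proof in~\cite{DPUY} builds an auxiliary graph on the weakly reachable vertices and partitions it into size classes at two levels. It then contracts the classes, bounds the pathwidth of the result, and applies an inductive lemma on decreasing paths, which is a version of the treewidth bound above. We replace all of these steps by one direct encoding of the reachable vertices (Theorem~\ref{thm-count}).
\item The geometric input is not new. Lemma~\ref{lem-pack} is the volume argument of~\cite{DMN,DPUY}. Lemma~\ref{lem-balls} is an explicit form of the observation in~\cite{DPUY} that a huge ball locally resembles a half-space. The idea that few large objects near $v$ should lead to a binomial bound also comes from~\cite{DPUY}.
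\item We obtain Theorem~\ref{thm-old}(c) with $k_0=162d^2$. The independence of $t$ needs a short calculation, since the constant in \cite[Lemma 5(c)]{DPUY} is chosen in terms of both $d$ and $t$.
\item Nederlof, Pilipczuk, and W\k{e}grzycki~\cite{NPW} refined the strategy of~\cite{DPUY} for touching discs in the plane, by analyzing the jumps between size classes more closely. In that special case their bound $O(k^4\log k)$ remains better than our $O(k^5)$.
\end{itemize}
The lower bounds of \cite[Theorem 4]{DPUY} are a separate result, which we do not reprove.

\section{Upper bounds}

We treat the three cases together by choosing a suitable norm. In case (a), take the norm whose unit ball is the given symmetric object, centered at the origin. The objects of $S$ are balls in this norm. Their diameters are proportional to their Euclidean diameters, so $\prec$ remains sizewise. In cases (b) and (c), take the Euclidean norm. Let $r(x)$ be the diameter of $x$ and let $B(o,R)$ be the closed ball with center $o$ and radius $R$, both in the chosen norm.

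Put $b=1$ and $\theta=1/2$ in cases (a) and (c), and put $\theta=1$ in case (b). Then every $x\in S$ contains a point $o$ such that
\[
x\subseteq B(o,\theta r(x))\qquad\text{and}\qquad \vol(x)\ge\vol\bigl(B(o,r(x)/2)\bigr)/b.
\]
Boundaries of objects have measure zero, so thinness gives, for every ball $B$,
\begin{equation}\label{eq-thin}
\sum_{x\in S}\vol(x\cap B)\le t\vol(B).
\end{equation}

For positive integers $c$ and $w$, say that $S$ has \emph{property $Q(c,w)$} if, for every $\rho>0$, each ball of radius $2\rho$ meets at most $w$ objects of $S$ of diameter at least $2^c\rho$. The next two lemmas provide this property.

\begin{lemma}\label{lem-pack}
For $R,s>0$, a ball $B(o,R)$ meets at most $tb(2+2R/s)^d$ objects of $S$ of diameter at least $s$. In particular, $S$ has property $Q(1,\lfloor tb4^d\rfloor)$.
\end{lemma}
\begin{proof}
Shrink such an object $x$ towards a point of $x\cap B(o,R)$ until its diameter is $s$. The resulting set lies in $x\cap B(o,R+s)$ and has volume at least $\vol(B(o,s/2))/b$. Now apply~\eqref{eq-thin} to $B(o,R+s)$.
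\end{proof}

\begin{lemma}\label{lem-balls}
In case (c), $S$ has property $Q(c,2t)$ for $c=\lceil2\log_2(9dt)\rceil$.
\end{lemma}
\begin{proof}
By scaling, assume $2\rho=1$. Put $\lambda=6dt$, so that $2^c\rho\ge\lambda^2+1$. Suppose that $x=B(z,L)\in S$ meets $B(o,1)$ and that $2L\ge\lambda^2+1$. Choose a point $p\in B(z,L-1)\cap B(o,2)$. If $\|y\|\le\lambda$ and $\langle y,p-z\rangle\le0$, then
\[
\|p+y-z\|^2\le(L-1)^2+\lambda^2\le L^2.
\]
Thus at least half of $B(p,\lambda)$ lies in $x\cap B(o,\lambda+2)$. By~\eqref{eq-thin}, the number of such balls $x$ is at most
\[
2t(1+2/\lambda)^d\le 2t\,e^{1/(3t)}<\frac{2t}{1-1/(3t)}\le2t+1.\qedhere
\]
\end{proof}

We now come to the counting argument.

\begin{theorem}\label{thm-count}
If $S$ has property $Q(c,w)$, then for every integer $k\ge1$,
\[
\wcol_{\prec,k}(G)\le c\,tb\,(4k-2+2\theta)^d\binom{k+w}{w+1}.
\]
\end{theorem}
\begin{proof}
Fix $v\in S$ and a point $o\in v$ with $v\subseteq B(o,\theta r(v))$. Write $B(R)$ for $B(o,R)$.

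Let $u\in\wreach_{G,\prec,k}(v)$. There is a path $v=x_0,x_1,\dots,x_\ell=u$ with $\ell\le k$ on which every object has diameter at most $r(u)$. Consecutive objects meet, so for $1\le i\le\ell$,
\begin{equation}\label{eq-path}
x_i\text{ meets }B\bigl(\theta r(v)+r(x_1)+\dots+r(x_{i-1})\bigr).
\end{equation}
Define a sequence of radii, depending on $u$, by $\rho_0=r(v)$ and
\[
\rho_{i+1}=\max\Bigl(\{2^c\rho_i\}\cup\{r(x): x\in S\text{ meets }B(2\rho_i)\text{ and }r(x)\le r(u)\}\Bigr).
\]
These radii dominate the path:
\begin{equation}\label{eq-dom}
r(x_i)\le\rho_i\qquad\text{for }0\le i\le\ell.
\end{equation}
Indeed, this holds for $i=0$. If it holds for all indices below $i$, then $x_i$ meets $B(\rho_0+\dots+\rho_{i-1})$ by~\eqref{eq-path}. The radii at least double at each step, so $x_i$ meets $B(2\rho_{i-1})$, and hence $r(x_i)\le\rho_i$.

Let $m$ be the largest index in $\{0,\dots,k-1\}$ with $\rho_m\le r(u)$, and call $\rho_m$ the \emph{label} of $u$. We count the labels, and then the vertices with a given label.

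\medskip\noindent\emph{There are at most $\binom{k+w}{w+1}$ labels.}
For $0\le i<m$, let $a_i$ be the number of objects of diameter greater than $r(u)$ that meet $B(2\rho_i)$. These balls are nested, and $r(u)\ge\rho_{i+1}\ge2^c\rho_i$. Property $Q(c,w)$ therefore gives
\[
0\le a_0\le a_1\le\dots\le a_{m-1}\le w.
\]
We can recover $\rho_{i+1}$ from $\rho_i$ and $a_i$ without knowing $u$: discard the $a_i$ largest objects meeting $B(2\rho_i)$, and take the maximum of $2^c\rho_i$ and the diameters of the remaining ones. So the sequence $(a_0,\dots,a_{m-1})$ determines the label. Padding it with entries $w+1$ turns it injectively into a non-decreasing sequence of length $k-1$ in $\{0,\dots,w+1\}$. There are $\binom{k+w}{w+1}$ such sequences.

\medskip\noindent\emph{At most $c\,tb(4k-2+2\theta)^d$ vertices have the same label.}
We claim that for some $s\in\{\rho_m,2\rho_m,\dots,2^{c-1}\rho_m\}$, we have $r(u)\ge s$ and all internal objects of the path have diameter at most $2s$. If $r(u)<2^c\rho_m$, choose $s$ with $s\le r(u)<2s$. Otherwise $\rho_{m+1}\le r(u)$, which forces $m=k-1$, and then $s=\rho_m$ works by~\eqref{eq-dom}.

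Since $r(v)\le s$, it follows from~\eqref{eq-path} that $u$ meets $B((2k-2+\theta)s)$; this is also true if $u=v$. The label leaves $c$ choices for $s$. For each of them, Lemma~\ref{lem-pack} leaves at most $tb(4k-2+2\theta)^d$ choices for $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-new}]
Apply Theorem~\ref{thm-count}, using Lemma~\ref{lem-pack} in cases (a) and (b), and Lemma~\ref{lem-balls} in case (c).
\end{proof}

It only remains to compare the two sets of bounds.

\begin{proof}[Proof of Theorem~\ref{thm-old}]
Parts (a) and (b) follow from Theorem~\ref{thm-new}, because $\binom{k+w}{w+1}\le\binom{k+y}{y}$ whenever $y\ge w+1$. For (c), let $k\ge162d^2$. The ratio of the two binomial coefficients is
\[
\binom{k+2t+2}{2t+2}\bigg/\binom{k+2t}{2t+1}
=2+\Bigl(\frac{k-1}{2t+2}+\frac{t+1}{k}\Bigr)+\frac tk\ \ge\ 3+\frac tk,
\]
since the two terms in parentheses have product at least $1/4$. This ratio absorbs the extra factor in Theorem~\ref{thm-new}(c), as
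\[
\lceil2\log_2(9dt)\rceil\le\log_2(kt^2)=3\log_2k+2\log_2\frac tk\le\Bigl(3+\frac tk\Bigr)\log_2k.\qedhere
\]
\end{proof}

\section{Conclusions}

The parameter $c$ in Theorem~\ref{thm-count} trades the constant factor against the exponent. By Lemma~\ref{lem-pack}, $S$ has property $Q\bigl(c,\lfloor tb(2+2^{2-c})^d\rfloor\bigr)$ for every $c\ge1$. Taking $c$ large in terms of $d$, $t$ and $b$ gives
\[
\wcol_{\prec,k}(G)=O_{d,t,b}\bigl(k^{\lfloor tb2^d\rfloor+d+1}\bigr).
\]
Two questions about the exponent remain.
\begin{itemize}
\item What is the best exponent for touching graphs (the case $t=1$) of axis-aligned hypercubes in $\mathbb{R}^d$? The bound above gives at most $2^d+d+1$, and \cite[Theorem 4]{DPUY} gives at least $2^{d-2}-1$ for $d\ge3$. Its order of magnitude is therefore $2^d$.
\item What is the best exponent for sizewise orderings of touching balls in $\mathbb{R}^d$? Theorem~\ref{thm-new} gives at most $d+3$. For $d=2$, it lies between $3$ and $4$ by~\cite{NPW}.
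\end{itemize}

\end{document}
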